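\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Labelled trees and the JSJ decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Suraj Krishna's theorem that the JSJ decomposition of a one-ended hyperbolic graph of free groups with cyclic edge groups can be computed in double exponential time. The proof yields the better bound $2^{O(N\log N)}$ for an input of size $N$. The main point is that the JSJ decomposition of a free group relative to words of total length $n$ is encoded by one finite tree with at most $8n$ edges.
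\end{abstract}

\maketitle

\section{Introduction}

Sela \cite{Sela} proved that the cyclic splittings of a torsion-free one-ended hyperbolic group can all be read from one canonical graph of groups, its \emph{JSJ decomposition}. The first algorithm for this decomposition with an explicit running time is due to Suraj Krishna \cite{SK}. It applies to graphs of free groups with cyclic edge groups and takes double exponential time. In this article we give a short proof of that result and remove one exponential from the bound.

\subsection{JSJ decompositions}
As in \cite[Definition 1.1]{SK}, we use Bowditch's form \cite{Bow} of the decomposition. It is bipartite and has cyclic edge groups. The vertex groups on one side are maximal cyclic subgroups. Each vertex group on the other side is a maximal hanging surface subgroup or is \emph{rigid}, that is, elliptic in every cyclic splitting. Theorem~\ref{thm:jsj} lists the properties that we need.

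A graph of free groups with cyclic edge groups is specified by a finite graph, a basis for each vertex group and two words for each edge. Its \emph{size} is the total number of vertices, edges, basis elements and letters in these words. Our main result is the following.

\begin{theorem}[Theorem~\ref{thm:algorithm}]\label{thm:main}
There is an algorithm which, given a graph of free groups with cyclic edge groups of size $N$ whose fundamental group $G$ is one-ended and hyperbolic, computes the JSJ decomposition of $G$ in time $2^{O(N\log N)}$.
\end{theorem}

This contains the main theorem of \cite{SK} (Theorem 1.3 there). The same algorithm computes relative JSJ decompositions of free groups. When the input is a square complex of the kind used in \cite[Theorem 1.4]{SK}, the output can be given in that form too (Corollary~\ref{cor:tubular}).

Algorithms without explicit time bounds are known in greater generality, by work of Kharlampovich and Myasnikov \cite{KM}, Dahmani and Guirardel \cite{DG}, Dahmani and Touikan \cite{DT} and Barrett \cite{Bar}. For a free group relative to a family of words, Cashen \cite{Cas} constructed the decomposition from cut points and cut pairs of a boundary, and Cashen and Manning \cite{CMan} implemented an algorithm.

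\subsection{Charts and a linear bound}
The difficulty is to bound the size of the JSJ decomposition of a free group $F$ relative to words of total length $n$. In \cite{SK}, the edge words are bounded exponentially by applying the pigeonhole principle to partitions of the squares around an edge. A related bound appears in \cite[Proposition 4.11]{CMac}. Crossings of separating lines, Bowditch's analysis of the boundary and spaces with walls are then used to turn the bound into a construction.

We count inside the JSJ tree instead. Exactly $n$ axes of conjugates of the given words pass through a vertex of the Cayley tree of $F$. We attach them to the JSJ tree as leaves and take the finite subtree that they span. This subtree, which we call a \emph{chart}, determines the whole decomposition. A finite tree can have many more edges than leaves only if it contains long chains of vertices of valence two. Here such a chain would run through two surfaces that ought to have been glued together. This gives the key estimate.

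\begin{theorem}[Theorem~\ref{thm:chart}]
In a basis that minimises $n$, the relative JSJ decomposition of $F$ is defined by a chart with at most $8n$ edges.
\end{theorem}

Every chart defines a splitting, so the algorithm can simply list all small charts. Apart from Bass--Serre theory, the results that we quote are the existence of the JSJ decomposition, the description of cyclic splittings of surface groups, and Whitehead's theorem.

\subsection{Sources of the ideas}
We keep the outer plan of \cite{SK}: decompose each vertex group relative to its edge groups, then glue adjacent surfaces. Reassembling surfaces from a finer splitting also occurs in \cite{DG}, and Proposition~\ref{prop:recognise} should be compared with \cite[Theorem 4.25]{Cas}. The square complex of a chart is a version of Guirardel's core of two trees \cite{Gui}; similar complexes are used by Diao and Feighn \cite{DF}. Our use of Whitehead graphs without cut vertices follows \cite{CMac}. Lemma~\ref{lem:twice} rests on the classical substitutions for quadratic words, and the final count is in the spirit of Kneser--Haken finiteness.

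\section{The setup}

\subsection{Pairs and splittings}

\begin{defn}
A \emph{pair} $(G,\cH)$ consists of a non-cyclic torsion-free hyperbolic group $G$ and a union $\cH$ of finitely many conjugacy classes of maximal cyclic subgroups, such that $G$ is freely indecomposable relative to $\cH$. A \emph{splitting} of the pair is a tree with a minimal action of $G$ without inversions, in which edge stabilisers are infinite cyclic and the members of $\cH$ are elliptic.

The pair is \emph{unsplittable} if its only splitting is a point. It is a \emph{surface pair} if $G$ is the fundamental group of a compact surface, possibly closed or non-orientable, and $\cH$ is the set of boundary subgroups.
\end{defn}

We pass freely between a splitting and its quotient graph of groups. In the latter we record, for each conjugacy class in $\cH$, a generator lying in a vertex group. A finite graph of groups is made minimal by \emph{pruning}: repeatedly delete a vertex of valence one whose group equals the incident edge group, passing its recorded generators to its neighbour.

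A vertex $u$ of a splitting is \emph{cyclic} or \emph{non-cyclic} according to its stabiliser $G_u$. For non-cyclic $u$, let $\cH_u$ be the set of maximal cyclic subgroups of $G_u$ with a nontrivial element that fixes an edge or lies in a member of $\cH$. Up to conjugacy, these are generated by the roots of the incident edge words and of the generators recorded at $u$.

Then $(G_u,\cH_u)$ is again a pair, the \emph{vertex pair} at $u$. Indeed, $G_u$ is quasiconvex \cite[Proposition 1.2]{Bow}, and a free splitting of $G_u$ relative to $\cH_u$ would extend to one of $G$ relative to $\cH$. Any splitting $S$ of the vertex pair can be used to \emph{refine} the given splitting at $u$. This replaces the vertex pair at $u$ by the vertex pairs of $S$. We call $u$ unsplittable, or a surface vertex, if its pair is unsplittable, or a surface pair.

\begin{defn}
A splitting is \emph{complete} if each non-cyclic vertex is unsplittable or a surface vertex. It is \emph{normal} if each edge joins a cyclic vertex to a non-cyclic one and no nontrivial element fixes two cyclic vertices.
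\end{defn}

The next lemma is standard; see \cite{GLcyl} and \cite[Section 2.4]{Cas}.

\begin{lemma}\label{lem:normal}
\leavevmode
\begin{enumerate}
\item In a normal splitting, the cyclic vertex groups are maximal cyclic in $G$, and the edge groups at a non-cyclic vertex $u$ are distinct maximal cyclic subgroups of $G_u$.
\item A normal splitting is determined by its non-cyclic elliptic subgroups.
\item Every splitting can be turned into a normal one with the same vertex pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element commuting with a cyclic vertex group $G_c$ must fix $c$, the only cyclic vertex fixed by $G_c$. So $G_c$ is maximal cyclic. The group of an edge $[c,u]$ is $G_c\cap G_u$, and the rest follows.

(2) A non-cyclic subgroup fixes at most one vertex, so the non-cyclic vertices correspond to the maximal non-cyclic elliptic subgroups. By minimality, the cyclic vertices correspond to the maximal cyclic subgroups that meet at least two of these nontrivially. Adjacency is given by nontrivial intersection.

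(3) Work in the graph of groups. For each non-cyclic vertex $u$ and each conjugacy class of maximal cyclic subgroups $Z\le G_u$ containing an incident edge group, add a vertex with group $Z$ and join it to $u$ by an edge with group $Z$. Move to the new vertex all old edge ends at $u$ whose groups are conjugate into $Z$.

Now collapse, one at a time, the edges joining two cyclic vertices. Such an edge is not a loop and one of its inclusions is onto, because $G$ contains neither a Baumslag--Solitar group nor a group $\gen{x,y\mid x^p=y^q}$ with $p,q\ge2$. So each collapse produces a cyclic vertex. In the resulting tree, the stabilisers of two edges at a non-cyclic vertex intersect trivially. Hence it is normal.
\end{proof}

We call the procedure in (3) \emph{normalising}.

\subsection{The JSJ decomposition of a pair}
The following theorem is due to Sela \cite{Sela} and Bowditch \cite{Bow} when $\cH$ is empty. For the general case see \cite[Theorem 9.18 and Section 5]{GL}, and for free groups also \cite{Cas}.

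\begin{theorem}\label{thm:jsj}
Every pair has a unique normal splitting $J$, its JSJ decomposition, with the following properties.
\begin{enumerate}
\item[(a)] The edge groups of $J$ are elliptic in every splitting of the pair. So is the group of each non-cyclic vertex of $J$ that is not a surface vertex.
\item[(b)] The edge groups and the surface vertex groups of every splitting of the pair are elliptic in $J$.
\end{enumerate}
\end{theorem}

By (a), $J$ is complete: refining $J$ by a nontrivial splitting of a vertex pair makes that vertex group non-elliptic.

\begin{theorem}[{\cite[Theorem III.2.6]{MS}, \cite[Proposition 5.4]{GL}}]\label{thm:curves}
Up to subdividing edges, every splitting of a surface pair is dual to a finite family of disjoint, non-peripheral, simple closed geodesics, possibly one-sided.
\end{theorem}

\subsection{Whitehead graphs}\label{sec:whitehead}
Let $(F,\cH)$ be a pair with $F$ free on a basis $B$ of cardinality $r\ge2$. Let $R$ be the corresponding rose and $\wt R$ the Cayley tree. Represent each conjugacy class in $\cH$ by one cyclically reduced word $w_i$. The \emph{length} of the pair is $n=\sum|w_i|$, and $B$ is \emph{minimal} if no basis gives a smaller length.

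A \emph{line} is the axis in $\wt R$ of a member of $\cH$. Let $E$ be the set of lines through the vertex $1$. For $a\in B^{\pm1}$, let $E_a$ be the set of lines containing the edge $[1,a]$. Then $|E_a|$ is the number of occurrences of $a^{\pm1}$ in the words, so
\[
|E|=\sum_{a\in B}|E_a|=n .
\]
Translation by $a^{-1}$ is a bijection $E_a\to E_{a^{-1}}$. Each line in $E$ belongs to exactly two of the sets $E_a$, and so can be viewed as an edge of a graph with vertex set $B^{\pm1}$. This is the \emph{Whitehead graph}.

\begin{theorem}[\cite{Wh}, \cite{St}]\label{thm:whitehead}
If $B$ is not minimal, then one of the $2^{O(r)}$ Whitehead automorphisms decreases the length. If $B$ is minimal, then the Whitehead graph of the pair is connected and has no cut vertex.
\end{theorem}

Connectedness uses our standing assumption that pairs are freely indecomposable.

\begin{lemma}\label{lem:whitehead}
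Suppose that $B$ is minimal.
\begin{enumerate}
\item If $E$ is divided into two non-empty parts, then at least two of the sets $E_a$ meet both parts.
\item $|E_a|\ge2$ for all $a$, and $(F,\cH)$ is a surface pair if and only if $n=2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
If no $E_a$ met both parts, the Whitehead graph would be disconnected. If only one did, $a$ would be a cut vertex. This proves (1).

The neighbour of a vertex of valence one would be a cut vertex. So $|E_a|\ge2$ and $n\ge2r$. If $n=2r$, the Whitehead graph is a circle, and the mapping cylinder of the loops $w_i$ in $R$ is a surface bounded by them. Conversely, a surface with fundamental group $F$ is a disc with $r$ bands, and its boundary has length $2r$ in the basis given by the bands.
\end{proof}

\section{Recognising the JSJ decomposition}

\begin{defn}
A \emph{seam} of a normal splitting is a cyclic vertex $c$ of valence two in the tree such that $G_c\notin\cH$ and both neighbours of $c$ are surface vertices.
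\end{defn}

The goal of this section is to show that any complete splitting will do for our purposes.

\begin{prop}\label{prop:recognise}
Normalise a complete splitting of a pair, and collapse all edges incident to seams. The result is the JSJ decomposition $J$. In particular, $J$ has no seam.
\end{prop}

\begin{proof}
In the graph of groups, a seam has either two edges of index one or one edge of index two. By Lemma~\ref{lem:normal}(1), collapsing these edges either glues two boundary circles together or glues a M\"obius band to one boundary circle. So the new vertices are surface vertices, and the resulting splitting $T$ is normal, complete and without seams.

Let $v$ be a non-cyclic vertex of $T$. We claim that $G_v$ is elliptic in $J$. For a surface vertex this is Theorem~\ref{thm:jsj}(b). Otherwise $v$ is unsplittable. By (b), the members of $\cH_v$ are elliptic in $J$. The minimal $G_v$-subtree of $J$ is therefore a splitting of the vertex pair, and hence a point.

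Next let $u$ be a non-cyclic vertex of $J$. By Theorem~\ref{thm:jsj}(a), the minimal $G_u$-subtree $T_u$ of $T$ is a splitting of $(G_u,\cH_u)$, and it is a point unless $u$ is a surface vertex. Refine $J$ at every such $u$ by $T_u$, and normalise to get $J'$. The non-cyclic vertex groups of $J'$ are elliptic in $T$ by construction. Conversely, by the claim, each non-cyclic vertex group $G_v$ of $T$ lies in some $G_u$. It fixes the point of $T_u$ nearest to $v$, and so is elliptic in $J'$. By Lemma~\ref{lem:normal}(2), $J'=T$.

If some $T_u$ were not a point, it would be dual to a non-empty family of geodesics, by Theorem~\ref{thm:curves}. Each of these is non-peripheral and has a subsurface on either side, so it would give a seam of $J'=T$. Hence every $T_u$ is a point, and $T=J'=J$. The last assertion follows by starting from $J$.
\end{proof}

\section{Charts}

Throughout this section, $(F,\cH)$ is a pair with $F$ free and $B$ is a minimal basis. We keep the notation of Section~\ref{sec:whitehead}, and write $|D|$ for the number of edges of a finite tree $D$.

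\subsection{The splitting defined by a chart}\label{sec:chart}

\begin{defn}\label{def:chart}
Let $D$ be a finite tree with oriented edges whose set of leaves is $E$. Let $D_a$ be the subtree spanned by $E_a$. We call $D$ a \emph{chart} if
\begin{enumerate}
\item each edge of $D$ lies in $D_a$ for exactly two letters $a\in B^{\pm1}$, and
\item for each $a\in B$, the bijection $E_a\to E_{a^{-1}}$ extends to an isomorphism $D_a\to D_{a^{-1}}$ of oriented trees.
\end{enumerate}
\end{defn}

The extension in (2) is unique. Counting edges gives
\begin{equation}\label{eq:count}
|D|=\sum_{a\in B}|D_a| .
\end{equation}

For each $a\in B$, attach $D_a\times[0,1]$ to $D$, by the inclusion at $0$ and by the isomorphism onto $D_{a^{-1}}$ at $1$. This gives a complex $K(D)$ with $|D|$ squares. Collapsing the trees is a homotopy equivalence $K(D)\to R$, so $\pi_1K(D)=F$.

The vertices of $D$ and the segments $\{d\}\times[0,1]$, for $d$ a vertex of some $D_a$, form a graph $Y$ immersed in $R$. By (1), the squares line up into closed strips whose core curves are immersed in $R$. The orientations ensure that these strips are annuli. Thus $K(D)$ is a graph of spaces, whose vertex spaces are the components of $Y$ and whose edge groups are infinite cyclic. The components of $Y$ through the leaves of $D$ are circles spelling the words $w_i$, so the members of $\cH$ are elliptic. After pruning we obtain a splitting of $(F,\cH)$, which we denote by $S(D)$.

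All of this can be computed from $D$ in polynomial time. Each vertex pair of $S(D)$ is given by roots of boundary curves of the annuli, and so has length at most $2|D|$.

\begin{example}
Let $F=\gen{a,b}$ and $w_1=a^2b^3$. Number the lines $\ell_0,\dots,\ell_4$ so that $E_a=\{\ell_0,\ell_1\}$, $E_b=\{\ell_2,\ell_3,\ell_4\}$, and both bijections add $1$ to the index modulo $5$. Take a tripod. Attach $\ell_0,\ell_1,\ell_2$ to its first end, $\ell_3$ to its second and $\ell_4$ to its third, and orient all edges away from the centre. This is a chart, and it defines the splitting $\gen{a,b^3}*_{\gen{b^3}}\gen{b}$.
\end{example}

\subsection{The linear bound}
The main result of this section is the following.

\begin{theorem}\label{thm:chart}
The JSJ decomposition $J$ of $(F,\cH)$ equals $S(D)$ for a chart $D$ with at most $8n$ edges.
\end{theorem}

The proof needs one lemma, which does not involve minimal bases.

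\begin{lemma}\label{lem:twice}
Consider a pair whose group is $\pi_1\Gamma$ for a finite graph $\Gamma$. Represent each conjugacy class of its family by one immersed circle in $\Gamma$. If these circles together pass exactly twice over some edge, then the pair has a nontrivial splitting or is a pair of pants.
\end{lemma}

\begin{proof}
Collapse a maximal forest in the complement of the edge. The circles remain immersed.

Suppose first that the edge does not separate. Then $\pi_1\Gamma=A*\gen{x}$, and $x^{\pm1}$ occurs exactly twice in our cyclically reduced words. If one word is $xgx^{-1}h$ with $g,h\in A\setminus\{1\}$, then $\pi_1\Gamma$ is an HNN extension of $A*\gen{xgx^{-1}}$ over $\gen g$. All the words lie in the base group, so we are done.

Otherwise, up to inversion and cyclic permutation, the words involving $x$ are either $xg$ and $xh$, or the single word $xgxh$, with $g,h\in A$. We have $g\ne h$, since the words are not conjugate and are not proper powers. Put $y=xg$ and $z=g^{-1}h$. Then $\pi_1\Gamma=A*\gen y$, and these words become $y$ and $yz$, or $y^2z$.

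In both of these cases, and also when the edge separates, we have reached the following situation. The group is $A*A'$, one word is conjugate to $zz'$ with $1\neq z\in A$ and $1\ne z'\in A'$, and every other word is conjugate into $A$ or $A'$. So all the words are elliptic in
\[
A*_{\gen z}\gen{z,z'}*_{\gen{z'}}A' .
\]
This gives a nontrivial splitting unless $A=\gen z$ and $A'=\gen{z'}$. In that case the words are, up to conjugacy and inversion, among $z$, $z'$ and $zz'$. Any two of these form a basis, so all three occur by free indecomposability. The pair is then a pair of pants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chart}]
For each line $\ell$, with stabiliser $H\in\cH$, attach to $J$ a new leaf, also called $\ell$. If some cyclic vertex has stabiliser $H$, attach the leaf there. Otherwise no nontrivial element of $H$ fixes an edge, and we attach the leaf to the only vertex fixed by $H$. Call the resulting $F$-tree $J^+$, and orient its edges equivariantly. Its leaves are exactly the lines. By Lemma~\ref{lem:normal}(1), for each non-cyclic vertex $u$, the map $e\mapsto F_e$ is a bijection from the edges of $J^+$ at $u$ onto $\cH_u$.

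For a vertex or edge $p$ of $\wt R$, let $J_p\subset J^+$ be the finite subtree spanned by the lines containing $p$. For a vertex or edge $s$ of $J^+$, let $K_s\subset\wt R$ be the subgraph formed by those $p$ with $s\subset J_p$. There are finitely many $F$-orbits of pairs $(p,s)$ with $s\subset J_p$, so $K_s/F_s$ is finite.

\smallskip
\emph{Step 1: for an edge $e$, the graph $K_e$ is empty or is the axis of $F_e$.}
Let $p$ be a vertex of $K_e$. The two sides of $e$ divide the lines through $p$ into two non-empty parts. By Lemma~\ref{lem:whitehead}(1), translated to $p$, at least two edges at $p$ belong to $K_e$. So $K_e$ is a union of bi-infinite geodesics. Since $K_e/F_e$ is finite, each of them stays within bounded distance of the axis of $F_e$, and therefore equals it.

\smallskip
\emph{Step 2: the tree $D=J_1$ is a chart, and $S(D)=J$.}
Note that $D_a=J_{[1,a]}$. Condition (1) of Definition~\ref{def:chart} holds by Step 1, since an axis through $1$ contains exactly two edges at $1$. Translation by $a^{-1}$ gives condition (2).

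The universal cover of $K(D)$ is the tree of trees
\[
\bigcup_p\, p\times J_p\ \subset\ \wt R\times J^+ .
\]
So the vertices and edges of the Bass--Serre tree of $K(D)$ are the components of the graphs $K_s$, for $s$ a vertex or an edge of $J^+$ respectively. Sending each component of $K_s$ to $s$ gives an equivariant map from this tree to $J^+$. By Step 1 the map is injective on edges. Being a map between trees, it is then injective. Its image is an invariant subtree containing all the leaves, and so is all of $J^+$.

Thus the Bass--Serre tree is $J^+$, and pruning gives $S(D)=J$. We have also shown that every $K_s$ is connected and non-empty.

\smallskip
\emph{Step 3: $|D|\le8n$.}
Fix $a\in B$, and let $u$ be a vertex of valence two in $D_a$. Then $u$ is a vertex of $J$, and exactly two edges $e$ of $J^+$ at $u$ satisfy $[1,a]\subset K_e$.

Suppose that $u$ is non-cyclic. Since $K_u$ is a tree, $F_u$ is the fundamental group of $\Gamma=K_u/F_u$. The immersed circles $K_e/F_e$, one for each $F_u$-orbit of edges $e$ at $u$, represent the conjugacy classes in $\cH_u$ once each. They pass exactly twice over the image of $[1,a]$. As $J$ is complete, Lemma~\ref{lem:twice} shows that $u$ is a surface vertex.

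Suppose that $u$ is cyclic. The edges $e$ at $u$ have commensurable stabilisers, so they all have the same axis $K_e$. Hence $u$ has valence two in $J^+$. It already has valence at least two in $J$, so no leaf was attached to it, and $F_u\notin\cH$.

Cyclic and non-cyclic vertices alternate in $J$. Four consecutive vertices of valence two in $D_a$ would therefore include a seam, contrary to Proposition~\ref{prop:recognise}. So $D_a$ is obtained from a tree with no vertex of valence two by subdividing each edge into at most four. That tree has $|E_a|$ leaves, and hence fewer than $2|E_a|$ edges. Thus $|D_a|\le8|E_a|$, and \eqref{eq:count} gives $|D|\le 8n$.
\end{proof}

\section{An algorithm of exponential time}

We now prove Theorem~\ref{thm:main}, which is the case $\cH=\emptyset$ of the next result. A graph with one vertex and no edges gives the relative JSJ decomposition of a free group.

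\begin{theorem}\label{thm:algorithm}
Let $(G,\cH)$ be a pair, where $G$ is given as a graph of free groups with cyclic edge groups and $\cH$ by words in the vertex groups, of total size $N$. Then its JSJ decomposition can be computed in time $2^{O(N\log N)}$.
\end{theorem}

We first treat a single vertex group.

\begin{lemma}\label{lem:complete}
Given a pair $(F,\cH)$ of length at most $n$ with $F$ free, one can find in time $2^{O(n\log n)}$ a complete splitting of the form $S(D)$ with $|D|\le8n$, and identify its surface vertices.
\end{lemma}

\begin{proof}
Every basis letter occurs in the words, so the rank is at most $n$. By Theorem~\ref{thm:whitehead}, at most $n$ Whitehead automorphisms lead to a minimal basis. Finding them and writing down the change of basis takes time $2^{O(n)}$.

There are $2^{O(n\log n)}$ oriented trees with at most $8n$ edges and with leaves labelled by $E$. List those which are charts, and call their splittings $S(D)$ the \emph{candidates} of the pair. By Theorem~\ref{thm:chart}, the JSJ decomposition is a candidate.

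This yields two tests. Lemma~\ref{lem:whitehead}(2) decides whether the pair is a surface pair. If it is not, then it is unsplittable if and only if all its candidates are points. Indeed, if they are, then the JSJ decomposition is a point; since it is complete, the pair is unsplittable.

Apply these two tests to every vertex pair of every candidate of $(F,\cH)$. A candidate has $O(n)$ vertex pairs, each of length at most $16n$, so the total time is $2^{O(n\log n)}$. This determines which candidates are complete. At least one is, namely the JSJ decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
The algorithm has three steps.
\begin{enumerate}
\item Prune the input. The remaining edge groups are infinite, by free indecomposability. Compute the vertex pairs by taking roots and removing repetitions up to conjugacy and inversion. Their lengths add up to at most $N$.
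\item Refine each non-cyclic vertex by the complete splitting from Lemma~\ref{lem:complete}. An old edge word at that vertex is conjugate to a power of some $w_i$, and its edge is attached to the vertex where $w_i$ is recorded. The result is a complete splitting of $(G,\cH)$.
\item Normalise, and collapse the edges incident to seams.
\end{enumerate}
By Proposition~\ref{prop:recognise}, the output is the JSJ decomposition.

Step (1) takes polynomial time and step (2) takes time $2^{O(N\log N)}$. After step (2) there are $O(N)$ edges, with words of polynomial length. Normalising requires only roots and conjugacy in free groups, together with products of $O(N)$ exponents of polynomial size. These products are at most $2^{O(N\log N)}$. The surface vertices are already known, so the seams can be read off from the indices of the edge groups and the recorded generators of $\cH$. The surfaces are explicit cell complexes, by the proof of Lemma~\ref{lem:whitehead}(2), and gluing them along the seams takes polynomial time.
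\end{proof}

\section{The case of tubular graphs of graphs}

This section concerns only the form of the output. A \emph{tubular graph of graphs} \cite{SK} is a finite graph of spaces with finite simplicial graphs as vertex spaces, simplicial circles as edge spaces, and simplicial immersions as attaching maps.

\begin{cor}\label{cor:tubular}
Let $X$ be a tubular graph of graphs with $N$ cells. Suppose that $G=\pi_1X$ is one-ended, hyperbolic and not a closed surface group. Then one can construct, in time $2^{O(N\log N)}$, a tubular graph of graphs whose graph of groups is the JSJ decomposition $J$ of $G$.
\end{cor}

\begin{proof}
If $g\neq1$ is conjugate into a vertex group of $X$, let $\lambda(g)$ be the length of an immersed circle representing $g$ in a vertex graph. This is well defined, because the two ends of each tube have equal length, and $\lambda(g^m)=|m|\lambda(g)$. Our algorithm shows that every vertex group of $J$, except perhaps the surface groups, is conjugate into a vertex group of $X$. It suffices to realise each vertex group of $J$ by a metric graph in which every incident edge word $g$ has length $\lambda(g)$.

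For a cyclic vertex, take a circle. For a non-cyclic vertex that is not a surface vertex, take the core of the corresponding cover of a vertex graph of $X$. It is found by folding generators of length $2^{O(N)}$.

For a surface with prescribed boundary lengths $L_1\ge\dots\ge L_b$, cap off the boundary with discs. We need a graph in the closed surface whose faces are discs with these perimeters. If the closed surface is not a sphere, start with a rose that has equal petals and one face, of perimeter $L_1$. If it is a sphere, then $b\ge3$. In that case start with a graph of perimeters $L_1,L_2,L_3$: a theta graph if $L_1<L_2+L_3$, and otherwise two loops joined by an arc of length $(L_1-L_2-L_3)/2$. For each remaining $i$, draw a chord of length $L_i/2$ in the face of perimeter $L_1$, cutting off a boundary arc of length $L_i/2$. This creates a face of perimeter $L_i$ and preserves the other perimeters.

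In each graph, the lengths can be taken rational with a common denominator $O(N)$. Rescale all the graphs by one integer of size $2^{O(N\log N)}$ and subdivide them into unit edges to make them simplicial. The tubes can now be attached by simplicial immersions.
\end{proof}

\end{document}
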